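# Isomorphism of automatic scattered words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Lhote and Ohlmann (2026) showed that MSO set interpretations between finite strings reflect regularity, and deduced that automatic ω-words have decidable MSO theories. We study the other basic algorithmic question about such presentations: do two of them describe the same object? For automatic linear orders, isomorphism is decidable for ordinals and $\Sigma^1_1$-complete in general. The case of scattered orders, which lies in between, was left open by Kuske, Liu and Lohrey.

We prove that it is undecidable, and we determine its degree:

- for automatic scattered linear orders, isomorphism is many-one equivalent to the first-order theory of $(\mathbb N,+,\times)$;
- for tree-automatic scattered linear orders, it is Turing equivalent to $\emptyset^{(\omega^\omega)}$.

Undecidability already holds for two-letter words whose positions are ordered like $\mathbb N\times\mathbb Z\times\mathbb Z$. The main step is to make an isomorphism solve a linear congruence modulo a power of two. This lets it express that two polynomials take *different* values.

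## 1 Introduction

MSO set interpretations [CL07] build a structure out of tuples of subsets of another one. Applied to $(\mathbb N,<)$ with finite sets, they produce exactly the automatic structures. Colcombet, Lhote and Ohlmann [CLO26] investigated the case where the output is a word. On finite strings this gives their class of expregular functions, which they proved to be regularity reflecting. Through a reduction from [FLR25], this established Bárány's conjecture [Bár08] that automatic ω-words have decidable MSO theories.

Those results concern the properties of one word, whereas this paper is about comparing two. A linear order is *scattered* if it has no suborder isomorphic to $\mathbb Q$. We settle a problem left open by Kuske, Liu and Lohrey [KLL13] and again by Kuske [Kus14].

**Theorem 1.1.** *Isomorphism of automatic scattered linear orders is undecidable. It is many-one equivalent to true arithmetic, the first-order theory of $(\mathbb N,+,\times)$.*

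The hardness already appears for words with a fixed, simple order of positions. Products are ordered lexicographically, with the first coordinate most significant. Put
$$\tau_0=\mathbb Z\times\mathbb Z,\qquad \tau_n=\mathbb N\times\tau_{n-1}\ \text{ for odd } n,\qquad \tau_n=\mathbb Z\times\tau_{n-1}\ \text{ for even } n\ge2 .$$
By *level $n$* of the arithmetical hierarchy we mean $\Pi^0_n$ for odd $n$ and $\Sigma^0_n$ for even $n\geq 2$.

**Theorem 1.2.** *For $n\ge1$, isomorphism of automatic words over $\{0,1\}$ of order type $\tau_n$ is hard for level $n$ and belongs to level $n+4$. In particular, it is undecidable for the type $\mathbb N\times\mathbb Z\times\mathbb Z$.*

For presentations by trees, the construction can be iterated transfinitely.

**Theorem 1.3.** *Isomorphism of tree-automatic scattered linear orders is Turing equivalent to $\emptyset^{(\omega^\omega)}$.*

**Context: automatic linear orders.** Isomorphism of arbitrary automatic structures is $\Sigma^1_1$-complete [KNRS07]. For linear orders, the picture is now the following.

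| automatic orders | isomorphism problem | source |
|---|---|---|
| ordinals | decidable | [KRS05] |
| scattered orders | equivalent to true arithmetic | Theorem 1.1 |
| all linear orders | $\Sigma^1_1$-complete | [KLL13] |

The lower bound in the last row relies on shuffle sums. These are dense mixtures that forget the order and the multiplicity of their summands, and they are not scattered. For scattered orders, [KLL13] gives a reduction to true arithmetic and leaves decidability open.

The closest earlier work is [Kus14]. It shows that isomorphism of *tree*-automatic scattered orders is undecidable, and that it is undecidable whether a word-automatic scattered order has a nontrivial automorphism. On the positive side, isomorphism is decidable for the smaller class of regular words [Tho86].

**Context: equivalence of transducers.** For interpretations with an input, isomorphism of the outputs is the equivalence problem. For finite outputs it is recorded as a major open question already in the polyregular case [BFS26]. Our proof shows that equivalence is undecidable once a finite input may produce a word of type $\mathbb Z\times\mathbb Z$. We do not settle equivalence of expregular functions, nor equality of automatic ω-words; see Section 4.

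**Contribution: expressing an inequation.** It is well known that polynomials with coefficients in $\mathbb N$ can be represented as sizes of automatic sets [Hon06, KLL13]. This immediately gives two words that are isomorphic when $P(x)=Q(x)$. A reduction from Hilbert's tenth problem needs the opposite: two words that are isomorphic when $P(x)\neq Q(x)$. Our main construction achieves this with two nested copies of $\mathbb Z$.

**Contribution: expressing quantifiers.** A second construction expresses "for all but finitely many $j$". Iterating it finitely often gives the arithmetical hierarchy, and iterating it along trees gives Theorem 1.3. The latter has a counterpart for tree-automatic well-founded trees, due to Kartzow, Liu and Lohrey [KaLL13].

**Consequences.** The same constructions yield the following.

**Corollary 1.4.**

1. *There is a fixed automatic scattered order $L$, of FC-rank 4, such that it is undecidable whether a given automatic order is isomorphic to $L$.*
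2. *Elementary equivalence of automatic scattered orders is $\Pi^0_1$-complete. Equality of their MSO theories is undecidable.*
3. *For every $n$, there are two isomorphic automatic scattered orders with no isomorphism whose graph is $\Sigma^0_n$.*

## 2 Automatic words

### 2.1 Words and families

A *word* is a countable linear order whose elements, called *positions*, are labelled from a finite alphabet. Its *type* is the isomorphism type of the order. We write $u\cong v$ if there is an order isomorphism that preserves labels. For a linear order $I$, the *sum* $\sum_{i\in I}u_i$ is the concatenation of the words $u_i$ in the order of $I$.

A *code* is a tuple of finite subsets of $\mathbb N$. A relation on codes is *definable* if it is defined in weak MSO over $(\mathbb N,<)$, a decidable logic. Natural numbers are coded in unary, as singletons, unless binary is specified.

Addition of signed binary integers is definable. So is the relation "$2^j$ divides $n$", for $j$ in unary and $n$ in binary. Comparing codes first by their largest element and then lexicographically is definable, and it orders every infinite definable set in type $\mathbb N$. Sums indexed by $\mathbb N^r$ use this order.

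A *family* $(u_p)_{p\in\Pi}$ consists of a definable set $\Pi$ of parameters, together with formulas that define, given $p$, the positions of $u_p$ (a set of codes), their order and their labels. In other words, it is an MSO set interpretation with a parameter. An *automatic word* is a family without parameter. This is effectively equivalent to the usual definition by automata [CL07].

**Lemma 2.1.** *Families are effectively closed under substitution of definable functions for parameters, definable case distinctions, and concatenation. Moreover, if $(I_p)_p$ is a family of linear orders and $(u_{p,i})$ is a family indexed by the pairs with $i\in I_p$, then $\big(\sum_{i\in I_p}u_{p,i}\big)_p$ is a family.*

*Proof.* Substitutions and case distinctions are performed on the formulas, after padding codes to a common length. The positions of a sum are the pairs $(i,x)$ with $x$ a position of $u_{p,i}$, compared lexicographically. Concatenation is a sum with two indices. ∎

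**Example 2.2 (Expregular functions).** For an expregular function $f$, the word $\sum_w f(w)\#$, with $w$ ranging over all inputs in length-lexicographic order, is an automatic ω-word. Two expregular functions are equal exactly when the associated ω-words are equal.

### 2.2 Counting functions

A function $h\colon\Pi\to\mathbb N$ is a *counting function* if the finite words $0^{h(p)}$ form a family.

**Lemma 2.3.**

1. *Constants are counting functions. So are $x$ and $2^x$, for a unary parameter $x$.*
2. *Counting functions are closed under sum and product. If $h\ge1$ is a counting function, then so is $h-1$.*
3. *Let $h$ be a counting function, and let $i$ range over the positions of $0^{h(p)}$, numbered from $0$. Then $i$ and $h-i$ are counting functions of $(p,i)$.*

*Proof.* For (1), count the elements and the subsets of $\{0,\dots,x-1\}$. For (2), use a concatenation, a sum of copies of one word indexed by the other, and removal of the first position. For (3), keep the positions before $i$, or those from $i$ onwards. ∎

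We write $\sum_{0\le i<h}$ for a sum indexed as in (3). Subtraction is not available in general, so each difference used below will have to be rewritten without minus signs.

**Example 2.4 (Squares).** The word $\sum_{k\in\mathbb Z}1\,0^{k^2}$ is automatic, being a sum over $k<0$ followed by a sum over $k\ge0$. It is isomorphic to $\sum_{k\in\mathbb Z}1\,0^{(k+5)^2}$, by an isomorphism that shifts the index.

### 2.3 Tests

A *test of type $\tau$* for a predicate $\varphi$ on $\Pi$ is a pair of families $(U^0_p)$, $(U^1_p)$ of words over $\{0,1\}$, all of type $\tau$, such that
$$U^0_p\cong U^1_p\iff\varphi(p).$$

## 3 From arithmetic to isomorphism and back

**From inequations to tests.** An isomorphism between two sums indexed by $\mathbb Z$ chooses a shift, so it acts as an existential quantifier. We use this twice.

First, the sequence $k\mapsto(t+kM)^2$, taken up to shift, remembers exactly the residue of $t$ modulo $M$. A word of type $\mathbb Z$ can therefore stand for this residue, although its presentation never computes the residue. Second, we list such words along $\mathbb Z$ to form the two sequences of residues
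$$(nv)_{n\in\mathbb Z}\qquad\text{and}\qquad(M/2+nv)_{n\in\mathbb Z}.$$
One is a shift of the other exactly when $sv\equiv M/2\pmod M$ has a solution $s$. If $M$ is a power of two, this means $v\not\equiv0$. For instance, with $M=4$, one period of each sequence is as follows.

| $v$ | first sequence | second sequence | equal up to shift |
|---|---|---|---|
| 0 | 0 0 0 0 | 2 2 2 2 | no |
| 1 | 0 1 2 3 | 2 3 0 1 | yes |
| 2 | 0 2 0 2 | 2 0 2 0 | yes |
| 3 | 0 3 2 1 | 2 1 0 3 | yes |

We apply this with $v\equiv P-Q$ and $M$ large.

**From tests to quantifiers.** Sums indexed by $\mathbb N$ cannot be shifted, and express universal quantification. For the quantifier "for all but finitely many $j$", we arrange that a failure at $j$ forces the shift to satisfy $3s\equiv1\pmod{2^j}$. Finitely many such constraints have a common integer solution, and infinitely many do not. Section 5 gives the details, and Section 6 iterates the construction along trees.

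**From isomorphism to arithmetic.** Scattered orders are built by nested sums over intervals of $\mathbb Z$. The depth of nesting is finite for automatic orders and below $\omega^\omega$ for tree-automatic ones. Guessing a shift at each depth gives the upper bounds (Section 7).

## 4 Discussion

Our reductions depend on the existence of nontrivial shifts. They therefore say nothing about words of type $\mathbb N$, or about well-ordered words in general. By Example 2.2, equality of automatic ω-words is at least as hard as equivalence of expregular functions, and this paper leaves both problems open. Theorem 1.2 shows that a positive solution cannot extend to all scattered words, even of a fixed type. We also do not know what happens for the types $\mathbb Z$, $\mathbb N\times\mathbb Z$ and $\mathbb Z\times\mathbb Z$. These small types are the source of the gap of four levels in Theorem 1.2.

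Set variables are essential to our proof, since the modulus is a power of two that exceeds the values of the polynomials. It would be interesting to know whether isomorphism becomes decidable when positions are tuples of first-order variables. This is the infinite analogue of the polyregular setting.

## 5 From arithmetic to automatic words

This section proves the lower bounds of Theorems 1.1 and 1.2. All constructions are effective.

### 5.1 Preliminaries for the proof

**Condensations.** We use the standard iterated finite condensation of a linear order [Ros82]:

- $\sim_0$ is equality;
- $x\sim_{\alpha+1}y$ if only finitely many $\sim_\alpha$-classes meet the closed interval between $x$ and $y$;
- at limit ordinals, we take the union of the earlier relations.

These are increasing equivalence relations with convex classes, and isomorphisms preserve them. Whether $x\sim_\alpha y$ depends only on the interval between $x$ and $y$. The *FC-rank* is the least $\alpha$ with ${\sim_\alpha}={\sim_{\alpha+1}}$. A nonempty order is scattered if and only if it has a single class at that stage.

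Call a nonempty order $B$ *$\beta$-solid* if it is a single $\sim_\beta$-class and, for every $\gamma<\beta$, it has no last $\sim_\gamma$-class. A single point is $0$-solid. Solid orders are scattered.

**Lemma 5.1 (Blocks).** *Let $L=\sum_{i\in I}B_i$.*

1. *Suppose that $I$ is $\mathbb N$ or $\mathbb Z$, and that every $B_i$ is $\beta$-solid. Then the $B_i$ are the $\sim_\beta$-classes of $L$, and $L$ is $(\beta+1)$-solid.*
2. *Suppose that $I=\mathbb N$ and that $B_i$ is $\beta_i$-solid, where $\beta_0<\beta_1<\cdots$. Then every automorphism of $L$ preserves each $B_i$, and $L$ is $(\sup_i\beta_i)$-solid.*

*Proof.* Let $B$ be a convex $\beta$-solid subset, let $x\in B$, and let $y$ lie to the right of $B$. Then $x\not\sim_\beta y$. Otherwise $x\sim_{\gamma+1}y$ for some $\gamma<\beta$, so finitely many $\sim_\gamma$-classes meet $[x,y]$, and $B$ has a last $\sim_\gamma$-class.

In case (1), this shows that the $B_i$ are the $\sim_\beta$-classes. Solidity follows because $I$ has finite closed intervals and no last element.

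In case (2), it shows that $L_i=B_0+\dots+B_i$ is a union of $\sim_{\beta_i}$-classes. There are at most $i+1$ of them, and they form an initial segment of the quotient. An automorphism fixes each of these classes, so it preserves every $L_i$ and hence every $B_i$.

Any two points lie in some $L_i$ and are thus $\sim_{\beta_i+1}$-equivalent. Finally, for $\gamma<\sup_i\beta_i$, all but finitely many $L_i$ are unions of $\sim_\gamma$-classes, so there is no last such class. ∎

In particular, $\tau_n$ is $(n+2)$-solid. For words $u_i,v_i$ that all have the same solid type, we obtain
$$\sum_{i\in\mathbb N}u_i\cong\sum_{i\in\mathbb N}v_i\iff\forall i\ \ u_i\cong v_i,\tag{N}$$
$$\sum_{i\in\mathbb Z}u_i\cong\sum_{i\in\mathbb Z}v_i\iff\exists s\,\forall i\ \ u_{i+s}\cong v_i.\tag{Z}$$

**Removing the labels.** Let $u$ be a word over $\{0,\dots,q\}$. Let $\mathrm{Ord}(u)$ be the linear order obtained by replacing each position labelled $a$ with a copy of $\mathbb Z$ followed by $a+1$ points.

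**Lemma 5.2.** *If $u$ is automatic and scattered, then so is $\mathrm{Ord}(u)$. The word $u$ is first-order interpretable in $\mathrm{Ord}(u)$, by formulas that do not depend on $u$. Consequently, $u\cong v$ if and only if $\mathrm{Ord}(u)\cong\mathrm{Ord}(v)$.*

*Proof.* The order is automatic by Lemma 2.1, and a scattered sum of scattered orders is scattered. The points with no immediate predecessor are exactly the first points of the finite pieces, so they represent the positions of $u$ in order. The last point of a finite piece has no immediate successor. The label is therefore the number of immediate-successor steps that can be taken from the first point. ∎

If $u$ has type $\tau_n$, then the quotient of $\mathrm{Ord}(u)$ by $\sim_1$ has type $\tau_n$ again. So $\mathrm{Ord}(u)$ has FC-rank $n+3$.

### 5.2 Words that represent residues

For natural numbers $M\ge1$, $R$ and $t$, define a word of type $\mathbb Z$ by
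$$\rho(M,R,t)=\sum_{k\in\mathbb Z}1\,0^{\,(t+kM)^2+2(RM)^2}.$$
The constant term is there to make the word presentable without subtraction.

**Lemma 5.3 (Residues).**

1. *We have $\rho(M,R,t)\cong\rho(M,R,\tilde t)$ if and only if $t\equiv\tilde t\pmod M$.*
2. *Let $M\geq 1$, $R$, $t$ and $t'$ be counting functions with $t+t'=RM$. Then the words $\rho(M,R,t)$ form a family.*

*Proof.* (1) An isomorphism shifts the occurrences of $1$ and preserves the gaps between them. So the words are isomorphic if and only if, for some $s\in\mathbb Z$,
$$(t+sM+kM)^2=(\tilde t+kM)^2\qquad\text{for all }k\in\mathbb Z.$$
Comparing the coefficients of $k$ shows that this is equivalent to $t+sM=\tilde t$.

(2) Write $T=RM$. We split the sum into three consecutive ranges of $k$, and check that the exponent is a counting function on each.

- *The range $k<-R$.* Write $k=-R-1-l$, with $l\in\mathbb N$ enumerated in decreasing order. The exponent is $(t'+(l+1)M)^2+2T^2$.

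- *The range $-R\le k<0$.* Write $k=i-R$ with $0\le i<R$. Put $a=iM$ and $a'=(R-i)M$, which are counting functions by Lemma 2.3. Then $t+kM=t-a'$ and $T^2=(t+t')(a+a')$. The exponent is therefore
$$(t-a')^2+2T^2=t^2+a'^2+2\,(ta+t'a+t'a').$$

- *The range $k\ge0$.* The exponent is $(t+kM)^2+2T^2$.

Each expression is a polynomial with nonnegative coefficients in counting functions. We conclude by Lemmas 2.1 and 2.3. ∎

### 5.3 Testing an inequation

**Lemma 5.4 (Inequations).** *Let $P$, $Q$ and $H$ be counting functions. Suppose that the values of $H$ are powers of two and that $P,Q\le H$. Then the predicate $P\ne Q$ has a test of type $\mathbb Z\times\mathbb Z$.*

*Proof.* Define the counting functions
$$M=2H,\qquad v=P+(M-1)Q,\qquad R=v+1 .$$
For $b\in\{0,1\}$, let
$$U^b=\sum_{l\in\mathbb Z}\ \sum_{0\le n<M}\rho(M,R,\,bH+nv).$$
Both $t=bH+nv$ and $t'=(2-b)H+(M-n)v$ are counting functions, and $t+t'=M+Mv=RM$. By Lemmas 5.3(2) and 2.1, the words $U^0$ and $U^1$ form families.

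Identify the index $(l,n)$ with the integer $N=lM+n$. Then $U^b$ is a sum over $\mathbb Z$ of words of type $\mathbb Z$, and its $N$-th summand represents the residue of $bH+Nv$ modulo $M$. By (Z) and Lemma 5.3(1),
$$U^0\cong U^1\iff\exists s\,\forall N\ \ (N+s)v\equiv H+Nv\iff\exists s\ \ sv\equiv H\pmod M .$$

We have $v\equiv P-Q$ and $|P-Q|<M$, so $v\equiv0$ exactly when $P=Q$. In that case the congruence has no solution, since $H\not\equiv 0$.

If $P\neq Q$, then $v$ is an odd multiple of some power $2^a$ with $2^a\le H$. For $s=H/2^a$, the product $sv$ is an odd multiple of $H$, hence congruent to $H$. ∎

The lemma applies to any polynomials $P,Q\in\mathbb N[x_1,\dots,x_r]$ in unary parameters. If their degrees are at most $D$ and all their coefficients add up to $S$, take
$$H=2^S\prod_{i=1}^r\big(2^{x_i}\big)^D.\tag{H}$$

### 5.4 Testing quantifiers

For $n\in\mathbb Z$ and $j\in\mathbb N$, define two bits:
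$$e_0(n,j)=1\iff 2^j\mid n,\qquad\qquad e_1(n,j)=1\iff 2^j\mid 3n+1 .$$
Both are definable, with $n$ in binary and $j$ in unary.

**Lemma 5.5 (Almost all).** *Let $K$ be an order of type $\mathbb N$ with a map $j\colon K\to\mathbb N$. Let $W^0_\kappa,W^1_\kappa$, for $\kappa\in K$, be words that all have the same solid type. For $b\in\{0,1\}$, put*
$$A^b=\sum_{n\in\mathbb Z}\ \sum_{\kappa\in K}W_\kappa^{\,e_b(n,\,j(\kappa))}.$$
*Then $A^0\cong A^1$ if and only if the set $F=\{j(\kappa): W^0_\kappa\not\cong W^1_\kappa\}$ is finite.*

*Proof.* By (Z) and (N), we have $A^0\cong A^1$ if and only if some integer $s$ satisfies
$$2^j\mid n+s\iff 2^j\mid 3n+1\qquad\text{for all }n\in\mathbb Z\text{ and all }j\in F.$$
For a fixed $j$, this holds for all $n$ exactly when $2^j\mid 3s-1$. Necessity follows by taking $n=-s$. For sufficiency, $3(n+s)\equiv3n+1\pmod{2^j}$, and $3$ is invertible modulo $2^j$.

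If $F$ is bounded by $J$, we can take for $s$ an inverse of $3$ modulo $2^J$. If $F$ is infinite, the nonzero integer $3s-1$ would be divisible by arbitrarily large powers of two, which is impossible. ∎

We use the Davis–Putnam–Robinson–Matiyasevich theorem [Mat93] in the following form. From a $\Pi^0_1$ predicate $\varphi(\bar x)$, one can compute polynomials $P,Q$ with coefficients in $\mathbb N$ such that
$$\varphi(\bar x)\iff\forall\bar y\ \ P(\bar x,\bar y)\ne Q(\bar x,\bar y).$$
Say that the predicates $P\ne Q$ have *level 0*. Then, for every odd $n$, each predicate of level $n$ has the form $\forall\bar y\,\theta$ with $\theta$ of level $n-1$.

**Proposition 5.6.** *From a predicate of level $n$ on $\mathbb N^r$, one can compute a test of type $\tau_n$ for it.*

*Proof.* We use induction on $n$. The case $n=0$ is Lemma 5.4 with (H).

Let $n$ be odd. Write $\varphi(\bar x)=\forall\bar y\,\theta(\bar x,\bar y)$, and take a test $U^b_{\bar x,\bar y}$ of type $\tau_{n-1}$ for $\theta$. By (N), the words $\sum_{\bar y}U^b_{\bar x,\bar y}$ form a test for $\varphi$, of type $\tau_n$.

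Let $n\ge2$ be even. Write $\varphi(\bar x)=\exists a\,\psi(\bar x,a)$ with $\psi\in\Pi^0_{n-1}$. This class is effectively closed under bounded quantification, so there is a predicate $\theta$ of level $n-2$ such that
$$\exists a\le j\ \ \psi(\bar x,a)\iff\forall\bar y\ \ \theta(\bar x,j,\bar y).$$
If $\varphi(\bar x)$ holds, this statement is true for all but finitely many $j$. Otherwise it is true for no $j$.

Apply Lemma 5.5 to a test of type $\tau_{n-2}$ for $\theta$, taking for $K$ the set of tuples $(j,\bar y)$. The resulting words form families by Lemma 2.1, and they are isomorphic exactly when $\varphi(\bar x)$ holds. Their type is $\mathbb Z\times\mathbb N\times\tau_{n-2}=\tau_n$. ∎

Fixing the parameters gives the lower bound of Theorem 1.2. Every arithmetical sentence can be put effectively at some level. Proposition 5.6 and Lemma 5.2 therefore reduce true arithmetic to isomorphism of automatic scattered orders, which is the lower bound of Theorem 1.1.

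## 6 From transfinite jumps to tree-automatic words

This section proves the lower bound of Theorem 1.3. Codes are now tuples of finite sets of nodes of the full binary tree, and definability refers to weak MSO over that tree. Families without parameter are then the tree-automatic words [CL07].

We identify $\mathbb N$ with the leftmost branch. Codes have a definable linear order, given by comparison at the lexicographically first node where they differ. Lemmas 2.1, 2.3 and 5.1–5.5 hold with the same proofs.

### 6.1 Tests for decidable sets of trees

**Lemma 6.1.** *Let $\Lambda$ be a definable set of codes. From an algorithm deciding a subset $\theta\subseteq\Lambda$, one can compute a test of type $\tau_1$ for $\theta$.*

*Proof.* Given $\ell\in\Lambda$, consider the least prefix-closed set of nodes that contains the root and all components of $\ell$. List its nodes in lexicographic order. For each node, record which components contain it and which of its children are present.

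Write these records as nonzero digits $a_0,\dots,a_{N-1}$ in a fixed base $d$ that is a power of two, and let $\mathrm{val}(\ell)=\sum_i a_id^i$. This number determines $\ell$ effectively.

The function $\mathrm{val}$ counts the triples consisting of a node (the $i$-th, say), a number below $a_i$, and a $d$-colouring of the earlier nodes. So it is a counting function. It is bounded by $d^N$, which counts the colourings of all the nodes and is a power of two.

There are polynomials $P,Q$ such that $\ell\in\theta$ if and only if $P(\mathrm{val}(\ell),\bar y)\ne Q(\mathrm{val}(\ell),\bar y)$ for all $\bar y$. Apply Lemma 5.4, using $d^N$ in (H) as the factor for the first variable. Then sum over $\bar y$ and use (N). ∎

### 6.2 Gates

A *gate* $g$ consists of:

- a tree-automatic linear order $I$;
- a definable set $\Lambda$ of *inputs*;
- definable maps $\lambda\colon I\to\Lambda$ and $e_0,e_1\colon I\to\{0,1\}$;
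- a collection of subsets of $\Lambda$, said to be *accepted*, which need not be definable.

Given words $W^0_\ell,W^1_\ell$ for $\ell\in\Lambda$, put
$$g_b(W)=\sum_{i\in I}W^{e_b(i)}_{\lambda(i)}\qquad(b\in\{0,1\}).$$
The gate is *correct of height $\alpha\geq 1$* if the following holds whenever all the words $W^c_\ell$ have the same $\beta$-solid type $B$. The order $I\times B$ is $(\beta+\alpha)$-solid, and
$$g_0(W)\cong g_1(W)\iff g\text{ accepts }\{\ell: W^0_\ell\cong W^1_\ell\}.$$

**The basic gate.** Lemmas 5.1 and 5.5 give a correct gate $G_0$ of height 2, with $I=\mathbb Z\times\mathbb N$, $\Lambda=\mathbb N$ and $\lambda(n,j)=j$. It accepts the cofinite sets.

**Composition.** Given gates $g$ and $h$, the gate $g\circ h$ has order $I^g\times I^h$ and inputs $\Lambda^g\times\Lambda^h$. The map $\lambda$ acts componentwise, and
$$e_b(i,i')=e^h_c(i'),\qquad\text{where } c=e^g_b(i).$$
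It accepts $\theta$ if $g$ accepts the set of those $\ell$ for which $h$ accepts $\{\ell':(\ell,\ell')\in\theta\}$.

Applying $g\circ h$ amounts to applying $h$ and then $g$. So if $g$ and $h$ are correct of heights $\alpha_g$ and $\alpha_h$, then $g\circ h$ is correct of height $\alpha_h+\alpha_g$. We write $g^m$ for the $m$-fold composition.

**Iteration.** The gate $g^*$ has order $\sum_{m\ge1}I^m$ and inputs $\bigcup_{m\ge1}\Lambda^m$. On the $m$-th summand it has the maps of $g^m$. It accepts $\theta$ if $g^m$ accepts $\theta\cap\Lambda^m$ for every $m\geq 1$.

**Lemma 6.2.** *If $g$ is a correct gate of height $\alpha$, then $g^*$ is a correct gate of height $\alpha\cdot\omega$.*

*Proof.* Code a sequence $(i_1,\dots,i_m)$ by marking the first $m$ nodes of the rightmost branch and placing $i_a$ in the left subtree of the $a$-th node. Comparing sequences by length and then lexicographically is definable. The map $\lambda$ acts in each subtree, and $e_b$ is computed by a two-state automaton running along the marked branch. So $g^*$ is a gate.

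For words of $\beta$-solid type $B$, both $(g^*)_0(W)$ and $(g^*)_1(W)$ have underlying order $\sum_m I^m\times B$. Its $m$-th summand is $(\beta+\alpha\cdot m)$-solid. By Lemma 5.1(2), the sum is $(\beta+\alpha\cdot\omega)$-solid, and any isomorphism between the two words preserves each summand. Correctness now follows from that of the gates $g^m$. ∎

Define $G_{k+1}=G_k^*$. These gates are correct, and their presentations can be computed from $k$.

### 6.3 Gates compute jumps

For $A\subseteq\mathbb N$, let $J_0(A)=A'$ be the Turing jump, and let
$$J_{k+1}(A)=\bigoplus_{m\ge1}J_k^m(A),$$
where $J_k^m$ is the $m$-fold iterate. The set $\bigoplus_kJ_k(\emptyset)$ has the Turing degree of $\emptyset^{(\omega^\omega)}$; see [AK00] for transfinite jumps.

Say that a gate $g$ *realises* an operator $J$ if the following holds, uniformly in $A$. From a program deciding a set $S$ with oracle $J(A)$, one can compute a program deciding a set $\theta\subseteq\mathbb N\times\Lambda$ with oracle $A$, such that
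$$x\in S\iff g\text{ accepts }\{\ell:(x,\ell)\in\theta\}.$$

**Lemma 6.3.** *The gate $G_k$ realises $J_k$, uniformly in $k$.*

*Proof.* For $k=0$, this is Shoenfield's limit lemma. Put $(x,j)$ in $\theta$ if the program accepts $x$ within $j$ steps when $A'$ is replaced by its stage-$j$ approximation. For all large $j$, this is equivalent to $x\in S$.

If $g$ realises $J$ and $h$ realises $\tilde J$, then $g\circ h$ realises $A\mapsto J(\tilde J(A))$. To see this, apply the property of $g$ with oracle $\tilde J(A)$, and then apply that of $h$ to the resulting set $\theta$. By induction, $G_k^m$ therefore realises $J_k^m$, uniformly in $m$.

Now let $S$ be decided with oracle $J_{k+1}(A)$. Let $S_m$ be the set of those $x$ that the program does not reject within $m$ steps while querying only the first $m$ components of the oracle. Then $S=\bigcap_m S_m$. The set $J_k^m(A)$ uniformly computes the earlier components, so it uniformly decides $S_m$.

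Take a set $\theta_m$ for $S_m$ and the gate $G_k^m$. The union of the $\theta_m$ is decidable with oracle $A$, and it has the required property for $G_k^*$. ∎

Given $k$ and $x$, Lemma 6.3 with $A=\emptyset$ yields a decidable set $\theta$ of inputs such that $G_k$ accepts $\theta$ exactly when $x\in J_k(\emptyset)$. Let $U$ be the test for $\theta$ from Lemma 6.1.

The words $(G_k)_0(U)$ and $(G_k)_1(U)$ are tree-automatic by Lemma 2.1, and scattered because their type is solid. They are isomorphic exactly when $x\in J_k(\emptyset)$. Lemma 5.2 turns them into linear orders, which proves the lower bound of Theorem 1.3.

## 7 From isomorphism to arithmetic

We rely on two published bounds on the FC-rank:

- every automatic linear order has finite FC-rank [KRS05];
- every tree-automatic linear order has FC-rank below $\omega^\omega$ [Hus13].

The upper bound of Theorem 1.1 is due to [KLL13]. We include the standard argument, since it also gives the other two upper bounds. Empty orders are trivial and are ignored.

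**A recursion for isomorphism.** Let $x$ be a position of $u$ and $y$ a position of $v$. Write $x\approx_\alpha y$ if some isomorphism between their $\sim_\alpha$-classes maps $x$ to $y$.

A $\sim_{\alpha+1}$-class is a sum of $\sim_\alpha$-classes indexed by an interval of $\mathbb Z$. For $n\in\mathbb Z$, we can thus speak of the $n$-th neighbour of a $\sim_\alpha$-class inside its $\sim_{\alpha+1}$-class, when it exists.

**Lemma 7.1.**

1. *We have $x\approx_0y$ if and only if $x$ and $y$ have the same label.*
2. *We have $x\approx_{\alpha+1}y$ if and only if $x\approx_\alpha y$ and, for every $n\in\mathbb Z$, either neither of the two $\sim_\alpha$-classes has an $n$-th neighbour, or both do and these neighbours contain a pair of $\approx_\alpha$-related positions.*
3. *For a countable limit ordinal $\delta$, we have $x\approx_\delta y$ if and only if $x\approx_\alpha y$ for all $\alpha<\delta$.*

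*Proof.* The first item is immediate. In the other two, the forward implications follow by restricting an isomorphism. For the converse in (2), take the union of the isomorphisms between corresponding neighbours.

For the converse in (3), choose a cofinal sequence $\alpha_0<\alpha_1<\cdots$, and isomorphisms $f_i$ witnessing $x\approx_{\alpha_i}y$. The map $f_{i+1}$ sends the $\sim_{\alpha_i}$-class of $x$ onto that of $y$. Use $f_0$ on the $\sim_{\alpha_0}$-class of $x$, and use $f_{i+1}$ on the part of its $\sim_{\alpha_{i+1}}$-class that lies outside its $\sim_{\alpha_i}$-class. Since the classes are nested and convex, this defines an isomorphism. ∎

If $u$ and $v$ are both single $\sim_\alpha$-classes, then $u\cong v$ if and only if $\exists x\,\exists y\ x\approx_\alpha y$.

**Upper bound of Theorem 1.1.** For finite $\alpha$, the relation $\sim_\alpha$ of an automatic order is effectively definable. Indeed, finitely many classes meet an interval exactly when, for some $m$, each of them contains a code within $\{0,\dots,m\}$.

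We can therefore search for a finite $\alpha$ at which both condensations stabilise, and then decide whether both orders are scattered. If they are, Lemma 7.1 gives an arithmetical sentence expressing that they are isomorphic. Otherwise we output a false sentence.

**Upper bound of Theorem 1.2.** In an automatic word of type $\tau_n$, the relations $\sim_\alpha$ are definable. So are the notions of first, next and previous class, and one can choose an origin in each copy of $\mathbb Z$ by taking the least code. The word is thus effectively isomorphic to a computable labelling of $\tau_n$.

Now unfold (N) and (Z). Each factor $\mathbb N$ contributes a quantifier $\forall$, and each factor $\mathbb Z$ contributes $\exists\forall$. This gives $\Sigma^0_4$ for $\tau_0$, and one more level for each further factor.

**Upper bound of Theorem 1.3.** Each successor step in the definition of $\sim_\alpha$ and in Lemma 7.1 is uniformly arithmetical in the previous relations. Limit steps are unions and intersections. By effective transfinite recursion [AK00], the relations $\sim_\alpha$ and $\approx_\alpha$ are computable from $\emptyset^{(\omega\cdot(\alpha+1))}$, uniformly in $\alpha<\omega^\omega$ and in the presentations.

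These ordinals stay below $\omega^\omega$. With oracle $\emptyset^{(\omega^\omega)}$, we can therefore search for an $\alpha$ at which both condensations stabilise, check that each order is a single class, and decide $\exists x\,\exists y\ x\approx_\alpha y$. This completes the proofs of the three theorems.

## 8 Consequences of the constructions

*Proof of Corollary 1.4.* (1) Write a $\Pi^0_1$-complete predicate as $\varphi(e)=\forall\bar y\ P(e,\bar y)\ne Q(e,\bar y)$, and let $U^b_{e,\bar y}$ be the test from Lemma 5.4. Put $u=\sum_{(e,\bar y)}U^0_{e,\bar y}$. Let $u_e$ be the same sum with $U^1$ in place of $U^0$ at the indices whose first component is $e$.

By (N), we have $u_e\cong u$ if and only if $\varphi(e)$ holds. Take $L=\mathrm{Ord}(u)$, which has FC-rank 4 because $u$ has type $\tau_1$.

(2) First-order theories of automatic structures are uniformly decidable, so elementary equivalence is in $\Pi^0_1$. For hardness, take polynomials $P,Q$ and the test $U^b_{\bar x}$ of Lemma 5.4. Using a third letter $2$ as a separator, put
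$$u^b=\sum_{\bar x}2\,U^b_{\bar x}.$$
If $P=Q$ has no solution, then $u^0\cong u^1$.

Suppose instead that the $m$-th tuple $\bar x$ is a solution. All summands of $U^0_{\bar x}$ then represent the residue $0$, and all summands of $U^1_{\bar x}$ represent the residue $H$. Hence the factor $1\,0^{2(RM)^2}1$ occurs between the $m$-th and $(m+1)$-th separators of $u^0$, and does not occur there in $u^1$. This is a first-order property.

By Lemma 5.2, the orders $\mathrm{Ord}(u^0)$ and $\mathrm{Ord}(u^1)$ are isomorphic in the first case and not elementarily equivalent in the second. This proves both lower bounds.

(3) Suppose that, for some $n$, every isomorphic pair had an isomorphism with a $\Sigma^0_n$ graph. Quantifying over an index for that graph would make the isomorphism problem arithmetical. By Theorem 1.1, true arithmetic would then be arithmetical, contradicting Tarski's theorem. ∎
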